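\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{D}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb R^{1,n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Ent}{Ent}

\title{A Toponogov theorem for polyhedral spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a globally hyperbolic spacetime glued from simplices of Minkowski space, as in Regge calculus. We prove that its timelike curvature is non-negative in the sense of triangle comparison if and only if an angle inequality holds at each face of codimension two. The same inequality is equivalent to the timelike curvature-dimension condition, the synthetic form of the strong energy condition. The dimension is arbitrary, and the faces may be timelike, spacelike or null. The main step is to show that a timelike maximizing geodesic cannot leave the regular set before its endpoint. We also show that a complete timelike line forces all the singular faces of codimension two to be timelike.
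\end{abstract}

\maketitle

\section*{Introduction}

Curvature bounds for non-smooth spacetimes have been much studied in the last decade. M.~Kunzinger and C.~Sämann \cite{KS} defined timelike sectional curvature bounds by comparing triangles. After the work of R.~McCann \cite{McC}, F.~Cavalletti and A.~Mondino \cite{CM} used optimal transport to define timelike Ricci bounds, the conditions $\mathsf{TCD}$ and $\mathsf{TMCP}$. A basic problem is to decide which singular spacetimes satisfy these conditions.

We treat this problem for the piecewise flat spacetimes of T.~Regge \cite{Reg}, which are used in discrete gravity, for example in causal dynamical triangulations \cite{AJL}. They are glued from simplices of Minkowski space. Their curvature is described by one deficit angle for each face of codimension two, or \emph{hinge} (see \cite{Sor}). One would like to know whether the signs of these angles decide the synthetic bounds.

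In Riemannian signature the answer is classical. A Euclidean polyhedral manifold has non-negative Alexandrov curvature exactly when the angle around each hinge is at most $2\pi$ (A.~D.~Milka \cite{Mil}, Yu.~Burago, M.~Gromov and G.~Perelman \cite{BGP}). A version for Ricci bounds on stratified spaces is proven in \cite{BKMR}. The usual proof applies the globalization theorem to the link of a face, which is a compact spherical polyhedron. This induction has no direct Lorentzian counterpart. The link of a vertex consists of non-compact hyperbolic and de Sitter regions, joined along the null directions, where the metric degenerates (see \cite{BBS} for dimension three). It is neither a metric space nor a Lorentzian length space. To our knowledge, no criterion was known in the presence of such faces.

We say that the \emph{angle condition} holds at a hinge if the simplices around it, cut open along any timelike direction transverse to the hinge, unfold in Minkowski space without overlapping. For a timelike hinge this means that the cone angle is at most $2\pi$. We call a polyhedral spacetime \emph{admissible} if it satisfies the usual causality assumptions of the synthetic theory, chiefly global hyperbolicity and continuity of the time separation. Both notions are defined in Section 1. Our main result is the following.

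\begin{theorem*}[Polyhedral Toponogov]
Let $X$ be an admissible polyhedral spacetime of dimension $n\geq 2$, endowed with its volume measure, and let $0<q<1$. The following are equivalent:
\begin{itemize}
\item[(i)] The angle condition holds at every hinge.
\item[(ii)] $X$ has timelike curvature globally bounded below by $0$.
\item[(iii)] $X$ satisfies $\mathsf{TCD}^e_q(0,n)$.
\item[(iv)] $X$ satisfies $\mathsf{TMCP}^e(K,N)$ for some $K\in\R$ and $N\in[1,\infty)$.
\end{itemize}
In this case timelike maximizers do not branch.
\end{theorem*}

Thus no curvature assumption is needed in codimension three or more. Since (i) is invariant under time reversal, the results of \cite{CM} for timelike non-branching spaces, including the synthetic Hawking singularity theorem, apply to these spacetimes.

The difficulty is that a face of high codimension could a priori capture an open family of maximizers, as the vertex of a cone of angle larger than $2\pi$ does. We rule this out.

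\begin{theorem*}[Convexity of the regular set]
In an admissible polyhedral spacetime satisfying the angle condition, the interior points of a timelike maximizer are either all regular or all singular.
\end{theorem*}

The proof is by induction on the codimension of the faces, and it takes place in the whole tangent cone rather than in the link. A maximizer through a face gives a timelike line in this cone. Its Busemann function is convex outside the \emph{shadow} of the face, which is the set of points reached by asymptotes passing through the face. In codimension at least three, an argument at a boundary point shows that the shadow has measure zero. The Busemann function is then affine, and its gradient flow contracts every loop of the regular set.

We close with some comments on earlier work. The globalization theorem of T.~Beran, J.~Harvey, L.~Napper and F.~Rott \cite{BHNR} assumes a curvature bound near every point, and this local bound is what has to be proven here. Synthetic bounds are known for generalized cones \cite{AGKS} and for Lipschitz metrics with a distributional Ricci bound \cite{BS}. Neither class contains general polyhedral spacetimes, whose tangent cones are not Minkowskian. The convexity of the regular set of an Alexandrov space is due to A.~Petrunin \cite{Pet}. For Riemannian stratified spaces, I.~Mondello \cite{Mon} used an inductive splitting of tangent cones to keep geodesics away from the singular set. The use of support functions and of the sum of two Busemann functions comes from the smooth splitting theorems \cite{BEMG,Esc}.

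\section{Preliminaries}

We denote by $\M$ the Minkowski space, with product $\ip{\cdot}{\cdot}$ of signature $(-,+,\ldots,+)$. For a causal vector $v$ we set $\norm{v}=\sqrt{-\ip{v}{v}}$. On the future timelike cone the function $\norm{\cdot}$ is concave, and its Hessian at $v$ has kernel $\R v$.

\begin{D}
A \emph{polyhedral spacetime} is a connected, locally finite combinatorial $n$-manifold $X$ without boundary, in which each $n$-simplex is identified with a simplex of $\M$, up to isometries preserving the time orientation. We require that two $n$-simplices with a common facet can be placed in $\M$ so that they agree on this facet and lie on opposite sides of it.
\end{D}

We write $\m$ for the volume measure. We also fix an auxiliary distance, for which all simplices are regular Euclidean simplices of side one. At almost every time, a Lipschitz curve $\gamma$ has a velocity tangent to the open face containing it. The curve is \emph{causal} if this velocity is almost everywhere future causal or zero, and its length is then $\int\norm{\gamma'}$.

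We write $x\leq y$ if a causal curve goes from $x$ to $y$. The time separation $\tau(x,y)$ is the supremum of the lengths of such curves, or zero if there are none. A curve attaining it is a \emph{maximizer}. We write $x\ll y$ if $\tau(x,y)>0$. Whenever $x\leq y\leq z$, we have $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$.

\begin{D}
A polyhedral spacetime is \emph{admissible} if:
\begin{itemize}
\item[(a)] The relation $\leq$ is a closed partial order. For every compact set $E$, the set $\{p: x\leq p\leq y \text{ for some } x,y\in E\}$ is compact, and the causal curves in $E$ have bounded auxiliary length.
\item[(b)] The function $\tau$ is finite and continuous, and any two points $x\leq y$ are joined by a maximizer.
\item[(c)] Every point is the past endpoint of a timelike segment contained in a simplex, and the future endpoint of another one.
\end{itemize}
\end{D}

Conditions (a) and (b) make $X$ a globally hyperbolic Lorentzian geodesic space, as in \cite{CM}. Condition (c) excludes points with no local past or future. From now on $X$ is admissible. Every statement below has a time-reversed version, which we use freely.

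\subsection*{Tangent cones and maximizers}

Let $z$ belong to an open face of codimension $k$, with tangent space $W$. The \emph{tangent cone} $C=C_z$ is the union of the convex cones $\R_+(\Delta-z)$, where $\Delta$ runs over the $n$-simplices containing $z$, glued as in $X$. We call these cones \emph{cells}. We write $o$ for the origin and $|p|$ for the auxiliary norm of $p\in C$.

The largest linear subspace contained in a cell is $W$. Both the dilations and the translations by $W$ act on $C$. We define $\leq$ and $\tau$ on $C$ as on $X$, so that $\tau$ is homogeneous of degree one and invariant under $W$. A small ball $\{|p|\leq\delta\}$ is identified with a neighbourhood of $z$.

\begin{lemma}\label{local}
Near $z$, the relation $\leq$, the function $\tau$ and the maximizers are the same for $X$ and for $C$. In particular, $C$ satisfies \emph{(a)}, \emph{(b)} and \emph{(c)}.
\end{lemma}

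\begin{proof}
If $\delta'$ is small, no causal curve of $X$ with endpoints in $\{|p|\leq\delta'\}$ meets $\{|p|=\delta\}$. Otherwise we would find in the limit $z\leq p\leq z$ with $|p|=\delta$. The same holds in $C$, because a curve violating it can be shrunk by a dilation until the maximum of $|p|$ is $\delta$, and it is then a curve of $X$. The last assertion follows by dilation.
\end{proof}

\begin{lemma}\label{radial}
In $C$ we have $o\leq p$ if and only if $p$ is zero or a future causal vector, and then $\tau(o,p)=\norm{p}$. If $p$ is timelike, the radial segment is the only maximizer from $o$ to $p$.
\end{lemma}

\begin{proof}
Let $p(s)$ be a causal curve starting at $o$. Assume that $p(s_1)$ is spacelike, and let $(s_0,s_1]$ be the largest interval ending at $s_1$ on which $\ip{p}{p}>0$. On it, set $\rho=\ip{p}{p}^{1/2}$ and $u=p/\rho$. Then $\rho u'$ is the projection of $p'$ on $u^\perp$. It is future causal or zero, and
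\[
-\ip{u'}{u'}=\frac{\rho'^2-\ip{p'}{p'}}{\rho^2}\geq\Big(\frac{\rho'}{\rho}\Big)^2.
\]
Since $\rho\to0$ at $s_0$, the causal curve $u$ has infinite length. By dilation $o\leq u(s)$ for all $s$. Thus $\tau(o,u(s_1))=\infty$, a contradiction.

Hence $p(s)$ is never spacelike. It is not a non-zero past causal vector either, because $\leq$ is an order. It follows that $r=\norm{p}$ is non-decreasing. Where $r=0$, the vector $p'$ is almost nowhere timelike. Where $r>0$, we have $r'=-\ip{p}{p'}/r\geq\norm{p'}$, with equality only if $p'$ is radial. Integration gives the result.
\end{proof}

\begin{lemma}\label{push}
The following estimates hold in $C$.
\begin{itemize}
\item[(i)] For each future unit vector $y$ there exists $\Lambda$ such that $p\ll\lambda y$ and $\tau(p,\lambda y)\geq\lambda-\Lambda|p|$ whenever $\lambda>\Lambda|p|$.
\item[(ii)] For each past causal vector $a\neq o$ there exist $e\in C$ and $\kappa>0$ such that $\tau(a,\eps e)\geq\kappa\sqrt\eps$ for small $\eps>0$.
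\end{itemize}
\end{lemma}

\begin{proof}
Since $\tau(o,y)=1$, we have $p\ll y$ on some ball $\{|p|\leq1/\Lambda\}$. By dilation $p\leq\Lambda|p|y$ for every $p$, and (i) follows.

For (ii), condition (c) gives a cell containing $a$, and a point $e$ in it such that $e-a$ is future timelike. The segment from $a$ to $\eps e$ lies in this cell. Since $\eps e-a=\eps(e-a)-(1-\eps)a$, its squared length is at least $2\eps(1-\eps)\ip{e-a}{a}$, and $\ip{e-a}{a}>0$.
\end{proof}

The next lemma is the analogue of a result of \cite{GL} for Lipschitz metrics.

\begin{lemma}\label{timelike}
A maximizer of positive length consists of finitely many timelike segments. Two consecutive segments which lie in the same simplex, or in the same cell, are collinear.
\end{lemma}

\begin{proof}
Assume that a non-constant subarc has length zero, and take a maximal one. In the tangent cone at one of its ends we find, up to time reversal, a past null vector $a\neq o$ and a future timelike vector $y$ with $\tau(a,y)=\norm{y}$. But Lemma \ref{push} gives, for small $\eps$,
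\[
\tau(a,y)\geq\tau(a,\eps e)+\tau(\eps e,y)\geq\kappa\sqrt\eps+\norm{y}-O(\eps)>\norm{y}.
\]
Hence all non-constant subarcs have positive length. By Lemma \ref{radial}, the curve is straight on each side of each of its points. By compactness it has finitely many segments. The last assertion follows from the strict reverse triangle inequality in $\M$.
\end{proof}

We call these curves \emph{timelike maximizers} and parametrize them with constant speed.

\subsection*{The angle condition}

A point $z$ is \emph{regular} if there is a homeomorphism $C_z\to\M$ which is a linear isometry on each cell. It is \emph{singular} otherwise. The regular set $\Omega$ is open, it is a union of open faces, and it contains the complement of the $(n-2)$-skeleton. It is therefore a connected flat spacetime of full measure, in which timelike maximizers are geodesics. We use the same terms for the points of a tangent cone.

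Let $z$ be an interior point of a hinge, and let $v\in C_z\setminus W$ be a future or past timelike vector. Such vectors exist by (c), since being timelike is an open condition. Cut $C_z$ along $W+\R_+v$ and place the resulting wedges in $\M$ one after the other. In the plane $\M/W$, endowed with any Euclidean structure, they sweep a total angle $\theta(v)>0$. The position of a swept angle relative to $\pi$ or $2\pi$ does not depend on this structure.

\begin{D}
The \emph{angle condition} holds at the hinge if $\theta(v)\leq2\pi$ for every timelike $v\in C_z\setminus W$. We say that $X$ satisfies the angle condition if it holds at every hinge.
\end{D}

\begin{rem}
For a timelike hinge one can take $\theta$ to be the cone angle. A spacelike hinge satisfying the condition is obtained by removing the wedge $\{|x_1|<t/2\}$ from $\M$ and identifying its two sides by a boost. In this example a cut along a spacelike direction of the $(t,x_1)$-plane produces an overlap, so it matters that $v$ is timelike.
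\end{rem}

The holonomy $R$ of a loop around the hinge is an orientation preserving isometry which fixes $W$ pointwise.

\begin{lemma}\label{hol}
Assume that $X$ satisfies the angle condition.
\begin{itemize}
\item[(i)] At a singular hinge, $\theta(v)<2\pi$ for all timelike $v\notin W$, and $R$ is not the identity.
\item[(ii)] If all the hinges containing a point $z$ are regular, then $z$ is regular.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $\theta(v)=2\pi$. Then $Rv=cv+w$ with $c>0$ and $w\in W$. The hyperplane $H=W+\R v$ is non-degenerate and $R$ is an isometry of it, so $c=\det R|_H=1$. Since $R$ preserves products, $w$ is orthogonal to $W$, and then to $v$. Thus $w=0$. So $R$ is the identity on $H$, and hence on $\M$. The unfolded wedges close up, and the hinge is regular. If instead $\theta(v)<2\pi$, then $R$ moves $W+\R_+v$. This proves (i).

We prove (ii) by induction on the codimension $k$, and we may assume $k\geq3$. By induction $C_z\setminus W$ is a flat manifold. It is simply connected, because the link is a sphere of dimension $k-1$. Its developing map is a linear isometry on each cell. It induces a local homeomorphism from the link to the sphere of rays of $\M/W$. This is a homeomorphism, so $z$ is regular.
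\end{proof}

\section{A convexity theorem for the regular set}

\begin{theorem}\label{convex}
Let $X$ be an admissible polyhedral spacetime satisfying the angle condition. If a timelike maximizer contains a regular point, then all its interior points are regular.
\end{theorem}

The set of interior parameters at which the maximizer is regular is open and non-empty. The next proposition shows that it is also closed, and so proves the theorem.

\begin{prop}\label{cone}
Under the same assumptions, let $x$ be a past unit vector and $y$ a future unit vector of a tangent cone $C$. Assume that the broken line $xoy$ is a maximizer. If $x$ or $y$ is regular, then $o$ is regular.
\end{prop}

\begin{proof}
We argue by induction on the codimension $k$ of $W$. There is nothing to prove if $k\leq1$. If $x$ or $y$ is in $W$, then both lie in one cell, and Lemma \ref{timelike} gives $y=-x\in W$. In this case $o$ is regular by translation. So we assume $x,y\notin W$ and, for a contradiction, that the points of $W$ are singular.

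Let $k=2$, and unfold $C$ after cutting along $W+\R_+y$. By Lemma \ref{hol} we have $\theta(y)<2\pi$. Hence one of the two copies $y'$ of $y$ is at an angle smaller than $\pi$ from $x$. The wedge between $x$ and $y'$ is convex and $y'\neq-x$. Therefore $\tau(x,y)\geq\norm{y'-x}>2$, a contradiction.

From now on $k\geq3$, and $\Omega$ denotes the regular set of $C$. The points of $C\setminus W$ lie in faces of smaller codimension. The induction hypothesis therefore gives:
\begin{equation}\label{ind}
\text{Theorem \ref{convex} holds for the maximizers of $C$ which avoid $W$.}
\end{equation}
Steps 1 to 4 do not use the regularity of $x$ or $y$.

\medskip
\emph{Step 1. The Busemann functions.} By dilation, $\tau(\lambda x,\mu y)=\lambda+\mu$ for all $\lambda,\mu\geq0$. We define
\[
b(p)=\lim_{\lambda\to\infty}\big(\tau(\lambda x,p)-\lambda\big),\qquad
b^*(p)=\lim_{\lambda\to\infty}\big(\tau(p,\lambda y)-\lambda\big).
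\]
The first expression is non-decreasing in $\lambda$ as soon as $\lambda x\leq p$, and similarly for the second. By Lemma \ref{push}, both are at least $-\Lambda|p|$ for large $\lambda$, where $\Lambda$ is a constant. The reverse triangle inequality gives $b+b^*\leq0$. Hence $|b(p)|\leq\Lambda|p|$. The function $b$ is homogeneous of degree one, we have $b(x)=-1=-b^*(x)$, and
\begin{equation}\label{steep}
b(p')\geq b(p)+\tau(p,p')\quad\text{whenever } p\leq p'.
\end{equation}

For $w\in W$ set $\xi(w)=\ip{x}{w}$. Take $\lambda$ large, and then $\mu$ large. The points $\mu x$ and $\lambda x+w$ lie in one cell, so
\[
\tau(\mu x,p+w)\geq\norm{w-(\mu-\lambda)x}+\tau(\lambda x,p).
\]
Letting $\mu$ and then $\lambda$ go to infinity, we get $b(p+w)\geq b(p)+\xi(w)$. The same inequality for $-w$ gives
\begin{equation}\label{transl}
b(p+w)=b(p)+\xi(w).
\end{equation}

\medskip
\emph{Step 2. Calibrated segments.} We say that a timelike maximizer from $a$ to $p$ is \emph{calibrated} if $b(p)=b(a)+\tau(a,p)$. By \eqref{steep} its subarcs are calibrated too. We show that every point is the endpoint of arbitrarily long calibrated maximizers.

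Let $a$ be a past causal vector with $|a|=1$. By Lemma \ref{push} we can choose $e$ and $\eps$ with $\tau(a,\eps e)>\Lambda\eps|e|$. By \eqref{steep} and the continuity of $\tau$, the function $b$ is bounded above near $a$ by a negative constant. These vectors $a$ form a compact set, and the relation $\leq$ is closed. So there are $c>0$ and $\eps_0\in(0,1/2)$ such that $\Lambda\eps_0\leq c/2$ and, for $|p|\leq\eps_0$ and $|a|=1$,
\[
a\leq p\ \Longrightarrow\ b(a)\leq-2c,\qquad\text{and}\qquad|\tau(a,p)-\tau(a,o)|\leq c/2.
\]
Consider the compact set $E=\{a:|a|=1,\ \tau(a,o)\geq c\}$. For $|p|\leq\eps_0$, we have $\tau(a,p)\geq c/2$ for all $a\in E$, and
\begin{equation}\label{gate}
|a|=1,\quad a\leq p,\quad\tau(a,p)\geq-\Lambda|p|-b(a)\quad\Longrightarrow\quad a\in E.
\end{equation}

For large $\lambda$, a maximizer from $\lambda x$ to $p$ contains a point $a$ with $|a|=1$. At this point
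\[
-\Lambda|p|\leq\tau(\lambda x,p)-\lambda=\tau(\lambda x,a)-\lambda+\tau(a,p)\leq b(a)+\tau(a,p).
\]
Thus $a\in E$, and together with \eqref{steep} we obtain
\[
b(p)=\sup_{a\in E}\big(b(a)+\tau(a,p)\big)\qquad\text{for }|p|\leq\eps_0.
\]
This is the supremum of an equicontinuous family. So $b$ is continuous near $o$, and everywhere by homogeneity. The supremum is then attained. By dilation, for every $p$ and every $t>|p|/\eps_0$, there is a calibrated maximizer from a point of $tE$ to $p$, of length at least $ct/2$.

We claim that, for $p$ in a compact subset of $\Omega$ and $t$ large, the unit velocities of these curves at $p$ are bounded. After a dilation we may assume $|p|\leq\eps_0$ and $t\geq1$. By \eqref{gate}, each curve passes through $E$. Suppose that the velocities are unbounded along a sequence with endpoints $p_j\to p$. Let $a_j\in E$ lie on the $j$-th curve. In a flat chart around $p$, let $a_j'$ be the point of its last straight part at a small fixed Euclidean distance from $p_j$. Then $\tau(a'_j,p_j)\to0$. In the limit we find $a\leq a'\leq p$ with
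\[
a'\neq p,\qquad\tau(a',p)=0,\qquad\tau(a,a')=\tau(a,p)>0.
\]
This contradicts Lemma \ref{timelike}, and the claim follows.

In particular, at each point $p$ of the compact set, $b$ is touched from below by a function $b(a')+\norm{\,\cdot-a'}$, where $p-a'$ ranges in a compact set of timelike vectors. Hence $b$ is locally semiconvex on $\Omega$.

\medskip
\emph{Step 3. Convexity outside the shadow.} We define
\[
S_0=\{p\in C: p\text{ is future timelike and }b(p)=\norm{p}\},\qquad S=S_0+W.
\]
The shadow $S$ is invariant under dilations and under $W$. By \eqref{transl} and Lemma \ref{radial}, if a calibrated maximizer ending at $p\notin W$ meets $W$, then $p\in S$.

If $p\in S_0$, then \eqref{steep} gives $\tau(x,p)\leq1+\norm{p}$, so $xop$ is a maximizer. If $p$ and $x$ were in one cell, this cell would contain $x$ and $-x$ by Lemma \ref{timelike}, and $x$ would be in $W$. Therefore $S$ is disjoint from the cells containing $x$, and in particular from $W$.

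By \eqref{steep} and the time-reversed Lemma \ref{push}(ii), $b$ is positive on the non-zero future null vectors. Hence $S_0\cup\{o\}$ is a closed cone. Since it meets $W$ only at $o$, the set $S\cup W$ is closed. So $S\cap\Omega$ is closed in $\Omega$.

Let $p\in\Omega\setminus S$. The calibrated maximizers ending at $p$ avoid $W$, so by \eqref{ind} their interiors lie in $\Omega$. Discarding an initial part, we obtain calibrated geodesics of $\Omega$ ending at $p$, with arbitrarily large length $T$ and bounded unit velocity $v$ at $p$. A neighbourhood of such a geodesic is isometric to a neighbourhood of a segment in $\M$. Thus, for $p'$ near $p$,
\[
b(p')\geq b(p)-T+\norm{p'-p+Tv},
\]
with equality at $p$. The Hessian of the right-hand side at $p$ is $O(1/T)$. As $T$ is arbitrarily large, $b$ is locally convex on $\Omega\setminus S$.

\medskip
\emph{Step 4. The shadow has measure zero.} Let $p_0\in S\cap\Omega$. After a translation we may assume $p_0\in S_0$. Since $p_0$ is regular, the cells containing it can be placed together in $\M$ by linear isometries. This gives a flat chart around $p_0$ in which the dilations and the translations by $W$ are the usual ones. In this chart we set
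\[
h(p)=\max\{\xi(w)+\norm{p-w}: w\in W,\ p-w\text{ future timelike}\}.
\]
By \eqref{steep} and \eqref{transl}, each of these numbers is at most $b(p)$. So for $p=p_0$ the maximum is attained at $w=0$. The function being maximized is concave in $w$, and its Hessian at $w=0$ is negative definite because $p_0\notin W$. Hence, for $p$ near $p_0$, the maximum is attained at a point $w(p)$ depending smoothly on $p$. Thus $h$ is smooth, and $b\geq h$ with equality exactly on $S$. If $Q$ is the Hessian of $\norm{\cdot}$ at $p_0$, then
\[
\nabla^2h(p_0)(u,u)=\max_{w\in W}Q(u-w,u-w)<0\qquad\text{for }u\notin W+\R p_0.
\]

Choose an affine subspace through $p_0$ whose direction is complementary to $W+\R p_0$. Its dimension is $k-1\geq2$. Let $B$ be a small open Euclidean ball in this subspace, centred at $p_0$, on which $\nabla^2h\leq-2\delta$ for some $\delta>0$. On $B$ we consider
\[
\varphi=b-h\geq0,\qquad Z=\{\varphi=0\}=S\cap B.
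\]
By Step 3, $\varphi''\geq2\delta$ in the weak sense along unit speed segments of $B\setminus Z$. In particular $\varphi$ cannot be positive on an open segment and vanish at its two ends. Hence $Z$ is convex.

We also need an upper bound for $\varphi$. Let $p\in Z$ and $u=p-w(p)\in S_0$, and fix a small $\eta>0$. By homogeneity and \eqref{transl}, $b(p+\eta u)=b(p)+\eta\norm{u}$. So \eqref{steep} gives, for $p'$ near $p$,
\[
h(p')\leq b(p')\leq b(p)+\eta\norm{u}-\norm{p+\eta u-p'}.
\]
The two outer functions are smooth, uniformly in $p$, and they agree at $p$. After shrinking $B$ we obtain a constant $M$ such that
\begin{equation}\label{quad}
\varphi\leq M\operatorname{dist}(\cdot,Z)^2\quad\text{on }B.
\end{equation}

Suppose that $Z$ has non-empty interior in $B$ and that $Z\neq B$. Then some closed ball $D\subset Z$ touches the boundary of $Z$ at a point $p_1\in B$. Let $\nu$ be the outer normal of $D$ at $p_1$. Since $\dim B\geq2$, there is a unit vector $e$ tangent to $D$ at $p_1$. As $Z$ is convex, the points $p_1+s\nu+te$ with $s>0$ are outside $Z$. Using Step 3 on these lines and letting $s$ go to zero, we get for small $t$
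\[
\varphi(p_1+te)+\varphi(p_1-te)\geq2\delta t^2.
\]
But $p_1\pm te$ is at distance $O(t^2)$ from $D$, so the left-hand side is $O(t^4)$ by \eqref{quad}. This is a contradiction.

Hence either $Z=B$, or $Z$ is a convex set with empty interior and has measure zero in $B$. The map $(p,\lambda,w)\mapsto\lambda p+w$, defined on $B\times\R_+\times W$, is a local diffeomorphism at $(p_0,1,0)$. Therefore every point of $\Omega$ has a neighbourhood which is either contained in $S$, or meets $S$ in a null set. The second case occurs in the cells containing $x$. Since $\Omega$ is connected, $S$ has measure zero.

The function $b$ is locally semiconvex on $\Omega$, and its Hessian is non-negative almost everywhere. So it is locally convex on the whole of $\Omega$. By time reversal, the same holds for $b^*$.

\medskip
\emph{Step 5. The regular set is simply connected.} Up to time reversal, $x\in\Omega$. The function $b+b^*$ is locally convex and non-positive on $\Omega$, and it vanishes at $x$. Hence it vanishes identically, and $b$ is locally affine. We write $db=-\ip{V}{\cdot}$, where $V$ is a parallel vector field on $\Omega$. The support functions of Step 2 show that $V(p)$ is the unit velocity of any calibrated maximizer ending at $p$.

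On each cell, $V$ is a constant future unit vector and $b=-\ip{V}{\cdot}$. By the reverse Cauchy--Schwarz inequality, the part of $S$ in this cell is contained in $W+\R V$, whose dimension is at most $n-k+1\leq n-2$. Thus any loop in $\Omega$ is homotopic to a loop $\sigma$ in $\Omega\setminus S$.

By Step 3, the flow $\Phi_T$ of $-V$ in $\Omega$ is defined on $\sigma$ for all $T\geq0$. For $p\in\sigma$ and $p_T=\Phi_T(p)$, we have $b(p_T)=b(p)-T$ and $\frac{d}{dT}\ip{p_T}{p_T}=2b(p_T)$. Hence
\[
-\ip{p_T}{p_T}=T^2-2Tb(p)-\ip{p}{p}.
\]
For large $T$ the vector $p_T$ is therefore past timelike, and
\begin{equation}\label{ratio}
b(p_T)/\norm{p_T}\longrightarrow-1\quad\text{uniformly on }\sigma.
\end{equation}

Extend the flat chart at $x$ by dilations. In it, let $\Gamma$ be the cone of past timelike vectors at hyperbolic angle at most $\alpha$ from $x$. For small $\alpha>0$ this is a convex subset of $\Omega$. Let $p'\notin\Gamma$ be a past timelike vector. For large $\lambda$, a maximizer from $\lambda x$ to $p'$ first reaches the boundary of $\Gamma$ at a point $a\leq p'$. Its length up to $a$ is at most the increase of the time coordinate $\ip{x}{\cdot}$, which is $\lambda-\norm{a}\cosh\alpha$. By Lemma \ref{radial}, $0\leq\tau(a,p')\leq\norm{a}-\norm{p'}$. Adding these bounds, we get
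\[
b(p')\leq-\norm{p'}\cosh\alpha.
\]
By \eqref{ratio}, the loop $\Phi_T(\sigma)$ lies in $\Gamma$ for large $T$. Hence $\sigma$ is contractible in $\Omega$.

Thus $\Omega$ is simply connected, and the holonomy around every hinge of $C$ is trivial. By Lemma \ref{hol} the point $o$ is regular, contrary to our assumption.
\end{proof}

\section{Polyhedral Toponogov theorem}

A timelike triangle consists of three points $x\ll y\ll z$ and three maximizers joining them. Following \cite{KS}, $X$ has \emph{timelike curvature globally bounded below by $0$} if $\tau(p,p')\leq\tau(\bar p,\bar p')$ for any two points on the sides of any timelike triangle. Here $\bar p$ and $\bar p'$ are the corresponding points on a triangle of $\R^{1,1}$ with the same side lengths. By Proposition 3.3 in \cite{BKR}, it is enough to check this when one of the points is a vertex and the other lies on the opposite side.

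\begin{theorem}\label{topo}
An admissible polyhedral spacetime satisfying the angle condition has timelike curvature globally bounded below by $0$, and its timelike maximizers do not branch.
\end{theorem}

We set $\hat\tau(a,c)=\tau(a,c)+\tau(c,a)$, and call $a$ and $c$ \emph{related} if $\hat\tau(a,c)>0$. We will prove the following inequality for every timelike maximizer $\gamma:[0,1]\to X$ of length $L$, every $t\in(0,1)$, and every point $c$ related to $\gamma_0$, $\gamma_t$ and $\gamma_1$:
\begin{equation}\label{stewart}
\hat\tau(\gamma_t,c)^2\leq(1-t)\hat\tau(\gamma_0,c)^2+t\,\hat\tau(\gamma_1,c)^2-t(1-t)L^2.
\end{equation}
Two lemmas are needed.

\begin{lemma}\label{cosine}
Assume the angle condition, and let $p\in\Omega$ be related to $c\in X$.
\begin{itemize}
\item[(i)] In a flat chart around $p$, the function $\hat\tau(c,\cdot)^2+\ip{\cdot}{\cdot}$ is locally convex.
\item[(ii)] Let $a$ be related to $p$ and to $c$. Let $u$ and $v$ be the velocities at $p$ of maximizers joining $p$ to $a$ and to $c$, parametrized on $[0,1]$ starting from $p$. Then $\hat\tau(a,c)^2\geq-\ip{u-v}{u-v}$.
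\end{itemize}
\end{lemma}

\begin{proof}
Let $c\ll p$, and consider a maximizer from $c$ to $p$, with length $T$ and final unit velocity $e$. By Theorem \ref{convex} it lies in $\Omega$, except possibly for $c$. Developing a neighbourhood of its last part, of length $T-\eps$, we get
\begin{equation}\label{support}
\tau(c,p')\geq\eps+\norm{p'-p+(T-\eps)e}
\end{equation}
for $p'$ near $p$, with equality at $p$. As $\eps\to0$, the Hessian at $p$ of the square of the right-hand side tends to $-2\ip{\cdot}{\cdot}$. This proves (i).

For (ii), after reversing time and exchanging $a$ and $c$ if necessary, we have $c\ll p\ll a$ or $c\ll a\ll p$. In both cases the maximizer $\sigma$ joining $p$ to $a$ satisfies $c\ll\sigma(s)$ for all $s$, and it lies in $\Omega$ for $s<1$. Set $F(s)=\tau(c,\sigma(s))^2$. By (i), $F(s)+\ip{u}{u}s^2$ is convex on $[0,1]$. Its value at $0$ is $-\ip{v}{v}$. By \eqref{support}, applied with $v=-Te$, its right derivative at $0$ is at least $2\ip{u}{v}$. Evaluating at $s=1$ gives (ii).
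\end{proof}

The second lemma is a version of the non-branching argument of \cite{KS}. It does not use the angle condition.

\begin{lemma}\label{branch}
Let $x,y,y'$ be unit vectors of a tangent cone such that $xoy$ and $xoy'$ are timelike maximizers. If \eqref{stewart} holds for $xoy$, then $y=y'$.
\end{lemma}

\begin{proof}
By Lemma \ref{push}, $y\ll\lambda y'$ for large $\lambda$. With $t=1/2$ and $c=\lambda y'$, inequality \eqref{stewart} reads
\[
\lambda^2\leq\tfrac12(\lambda+1)^2+\tfrac12\tau(y,\lambda y')^2-1.
\]
Hence $\tau(y,\lambda y')\geq\lambda-1$, and $y$ lies on a maximizer from $o$ to $\lambda y'$. Lemma \ref{radial} gives $y=y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topo}]
Assume first that $\gamma_t\in\Omega$. We apply Lemma \ref{cosine}(ii) at $\gamma_t$, with $u=-t\gamma'_t$ and with $u=(1-t)\gamma'_t$. Adding the two inequalities with weights $1-t$ and $t$ gives \eqref{stewart}.

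Assume next that $\gamma$ is the only maximizer between its endpoints. Approximate the endpoints by regular points and join these by maximizers, which lie in $\Omega$ by Theorem \ref{convex}. By (a), (b) and uniqueness, their points of parameter $t$ converge to $\gamma_t$. So \eqref{stewart} holds for $\gamma$.

Now let $xoy$ be a timelike maximizer in a tangent cone. Any maximizer from $x$ to $y$ remains a maximizer when it is preceded by the segment from $2x$ to $x$. A cell containing a point $\mu x$, with $\mu>0$, contains the whole ray $\R_+x$. By Lemma \ref{timelike} the maximizer must therefore follow this ray until $o$. It is then radial by Lemma \ref{radial}. Thus $xoy$ is the only maximizer from $x$ to $y$. By Lemma \ref{local} and the previous case, it satisfies \eqref{stewart}. Lemma \ref{branch} and its time reverse now show that timelike maximizers do not branch.

It follows that, for any timelike maximizer $\gamma$, the restriction to $[\eps,1-\eps]$ is the only maximizer between its endpoints. Letting $\eps\to0$, we obtain \eqref{stewart} in general.

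Finally, let $\gamma$ be a side of a timelike triangle and $c$ the opposite vertex. The right-hand side of \eqref{stewart} is equal to $-\ip{\bar c-\bar\gamma_t}{\bar c-\bar\gamma_t}$. If $\gamma_t\ll c$, then $\gamma_s\ll c$ for all $s\leq t$. By \eqref{stewart}, the vector $\bar c-\bar\gamma_s$ is timelike for these $s$. It is future directed for $s=0$, hence for $s=t$. So $\tau(\gamma_t,c)\leq\tau(\bar\gamma_t,\bar c)$. The case $c\ll\gamma_t$ is symmetric, and there is nothing to check if the two points are not related.
\end{proof}

The splitting theorem of \cite{BORS} assumes that timelike geodesics can be prolonged, and by Theorem \ref{convex} this fails when a regular geodesic runs into a singular point. The following consequence of a line can be proven directly.

\begin{cor}
Let $X$ be as in Theorem \ref{topo}. Assume that there is a curve $\gamma:\R\to X$ with $\tau(\gamma_s,\gamma_{s'})=s'-s$ for all $s<s'$. Then $\Omega$ carries a parallel timelike vector field, and every singular hinge is timelike.
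\end{cor}

\begin{proof}
Let $I$ be the open set of points $p$ such that $\gamma_{-s}\ll p\ll\gamma_s$ for large $s$. For $p\in I$, set $G(s)=\hat\tau(p,\gamma_s)^2-s^2$ on the two half-lines where $\gamma_s$ is related to $p$. By \eqref{stewart}, the difference quotients of $G$ are non-decreasing. Their limits at $-\infty$ and at $+\infty$ are
\[
-2\lim_{s\to\infty}\big(\tau(\gamma_{-s},p)-s\big)\qquad\text{and}\qquad2\lim_{s\to\infty}\big(\tau(p,\gamma_s)-s\big).
\]
By the reverse triangle inequality, the second is not larger than the first. Hence $G$ is affine, and we can write
\[
F_s(p):=\hat\tau(p,\gamma_s)^2=(s-t(p))^2-f(p)
\]
on the two half-lines.

We apply Lemma \ref{cosine}(i) to $F_s$, divide by $|s|$ and let $s\to\pm\infty$. This shows that $t$ is locally affine on $\Omega\cap I$. Then $f$ is locally Lipschitz there. Where $f$ is differentiable, \eqref{support} gives $\ip{\nabla F_s}{\nabla F_s}=-4F_s$. Comparing the powers of $s$, we obtain
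\[
\ip{\nabla t}{\nabla t}=-1,\qquad\ip{\nabla t}{\nabla f}=0,\qquad\ip{\nabla f}{\nabla f}=4f.
\]
So $f\geq0$, and $\sqrt f$ is locally $1$-Lipschitz for the Riemannian metric $\ip{\cdot}{\cdot}+2dt^2$. By continuity of $\tau$, the two half-lines are given by $|s-t|>\sqrt f$.

Consider a smooth path in $\Omega$ which lies in $I$, except possibly for its last point. Since $\nabla t$ is parallel, $t$ and $f$ are bounded along it. Thus $F_{\pm s}\geq1$ on the path for a fixed large $s$, and the last point is in $I$ too. Hence $\Omega\subset I$.

The holonomy around a hinge fixes $W$ and $\nabla t$. If the hinge is not timelike, they span a non-degenerate hyperplane, and the holonomy is trivial. By Lemma \ref{hol} the hinge is regular.
\end{proof}

\section{A relation with optimal transport}

We recall the notions of \cite{CM}, for compactly supported probability measures. For $0<q<1$, let $\ell_q(\mu_0,\mu_1)^q$ be the supremum of $\int\tau^q\,d\pi$ over the couplings $\pi$ of $\mu_0$ and $\mu_1$ concentrated on $\{x\leq y\}$. A curve $(\mu_t)_{t\in[0,1]}$ is an $\ell_q$-geodesic if $\ell_q(\mu_s,\mu_t)=(t-s)\ell_q(\mu_0,\mu_1)>0$ for $s<t$. The entropy of $\mu=\rho\m$ is $\Ent(\mu)=\int\rho\log\rho\,d\m$, and it is $+\infty$ if $\mu$ is not absolutely continuous.

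The condition $\mathsf{TCD}^e_q(0,n)$ concerns the pairs of measures with finite entropy which admit an optimal coupling concentrated on $\{x\ll y\}$. It asks that each such pair be joined by an $\ell_q$-geodesic along which $\exp(-\Ent(\mu_t)/n)$ is concave.

The condition $\mathsf{TMCP}^e(K,N)$ concerns a measure $\mu_0$ with finite entropy and a point $y$ such that $x\ll y$ on the support of $\mu_0$. It asks for an $\ell_q$-geodesic from $\mu_0$ to $\delta_y$ whose entropy has an explicit finite upper bound for each $t<1$. We only use that $\mu_t$ is then absolutely continuous. It is proven in Section 3 of \cite{CM} that $\mathsf{TCD}^e_q(0,n)$ implies $\mathsf{TMCP}^e(0,n)$.

\begin{theorem}\label{tcd}
Let $X$ be an admissible polyhedral spacetime satisfying the angle condition. Let $\mu_0$ and $\mu_1$ be absolutely continuous, with an optimal coupling $\pi$ concentrated on $\{x\ll y\}$. Then $\pi$ is the law of the endpoints of a random timelike maximizer $\gamma$ with the following properties. The law $\mu_t$ of $\gamma_t$ has a density $\rho_t$ for every $t$. If $t=(1-s)t_0+st_1$, with $t_0<t_1$ and $0<s<1$, then almost surely
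\begin{equation}\label{density}
\rho_t(\gamma_t)^{-1/n}\geq(1-s)\rho_{t_0}(\gamma_{t_0})^{-1/n}+s\,\rho_{t_1}(\gamma_{t_1})^{-1/n}.
\end{equation}
In particular $X$ satisfies $\mathsf{TCD}^e_q(0,n)$.
\end{theorem}

We use this statement in $\M$, for absolutely continuous measures supported in compact sets $A$ and $B$ such that all the vectors of $B-A$ are future timelike. In that case it is given by the Monge--Ampère equation and the Jacobian inequality in Sections 5 and 6 of \cite{McC}.

\begin{proof}
For $\pi$-almost every pair $(x,y)$, both points are regular. By Theorem \ref{convex}, the maximizers between them lie in $\Omega$. Given such a maximizer, there is an isometric embedding $\iota:U\to\Omega$ of a convex open subset of $\M$ whose image contains it. Choose open balls $A$ and $B$ around the preimages of its endpoints, with closures in $U$, such that $\overline B-\overline A$ is future timelike.

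The segments from $A$ to $B$ form an open set in the space of geodesics of $\Omega$, which is second countable. So countably many triples $(\iota_i,A_i,B_i)$ suffice for all the timelike maximizers contained in $\Omega$. Hence $\pi$ is concentrated on the union of the Borel sets
\[
P_i=\{(\iota_ia,\iota_ib): a\in A_i,\ b\in B_i,\ \tau(\iota_ia,\iota_ib)=\norm{b-a}\}.
\]
To each pair we assign the first $i$ such that it belongs to $P_i$, and the corresponding segment $\gamma$. This gives a decomposition $\pi=\sum\pi_i$.

We have $\tau(\iota_ia,\iota_ib)\geq\norm{b-a}$ on $A_i\times B_i$, with equality $\pi_i$-almost everywhere. So the pull-back of $\pi_i$ is optimal in $\M$, since a better coupling would improve $\pi$. By the Minkowski case, the interpolants $\mu_{i,t}$ of $\pi_i$ have densities $\rho_{i,t}$ satisfying \eqref{density}. Thus $\mu_t$ has the density $\rho_t=\sum_i\rho_{i,t}$.

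Consider two pairs $(x,y)$ and $(\tilde x,\tilde y)$ in the support of $\pi$. Assume that their segments $\gamma$ and $\tilde\gamma$, of lengths $L$ and $\tilde L$, satisfy $\gamma_t=\tilde\gamma_t$ for some $t\in(0,1)$. Then $x\ll\tilde y$ and $\tilde x\ll y$. By the optimality of $\pi$ and the continuity of $\tau$,
\[
L^q+\tilde L^q\geq\tau(x,\tilde y)^q+\tau(\tilde x,y)^q\geq\big(tL+(1-t)\tilde L\big)^q+\big(t\tilde L+(1-t)L\big)^q.
\]
By strict concavity, $L=\tilde L$ and both inequalities are equalities. The broken curve from $x$ to $\tilde y$ is then a maximizer, and it has no corner at the regular point $\gamma_t$. Thus $\gamma=\tilde\gamma$.

It follows that, for $0<t<1$, the measures $\mu_{i,t}$ are mutually singular. So $\rho_t=\rho_{i,t}$ holds $\mu_{i,t}$-almost everywhere. Since $\rho_{i,t_j}\leq\rho_{t_j}$ for $j=0,1$, we obtain \eqref{density}.

The coupling given by $(\gamma_s,\gamma_t)$ shows that $\ell_q(\mu_s,\mu_t)\geq(t-s)\ell_q(\mu_0,\mu_1)$. The reverse triangle inequality for $\ell_q$ gives equality, so $(\mu_t)$ is an $\ell_q$-geodesic. Finally, we take logarithms in \eqref{density} and apply Jensen's inequality to the convex function $(u,v)\mapsto\log((1-s)e^u+se^v)$. This gives the concavity of $\exp(-\Ent(\mu_t)/n)$.
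\end{proof}

It remains to show that the angle condition is necessary.

\begin{lemma}\label{excess}
Assume that the angle condition fails at a hinge, with tangent cone $C$. Then there are non-empty open sets $A,B\subset C$, each in the interior of a cell, such that for all $p\in A$ and $p'\in B$ we have $p\ll p'$, and every maximizer from $p$ to $p'$ meets $W$.
\end{lemma}

\begin{proof}
The conclusion is invariant under time reversal, so we may assume that $\theta(v)>2\pi$ for a past timelike vector $v$. A timelike maximizer avoiding $W$ is a geodesic of the flat manifold $C\setminus W$. Its projection to $C/W$ is a straight segment, which sweeps an angle smaller than $\pi$. If it starts at $v$, it cannot reach the points whose angle in the unfolding lies in the non-empty interval $(\pi,\theta(v)-\pi)$.

In the unfolding, the future timelike vector $-v$ is at angle $\pi$. So there is a future timelike vector $y$ whose angle lies in this interval, and $v\ll o\ll y$. The rays at angle $\pi$ from a given ray depend continuously on it. Hence all the pairs near $(v,y)$ have the required properties, and we choose $A$ near $v$ and $B$ near $y$.
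\end{proof}

\begin{proof}[Proof of the main theorem]
Theorem \ref{topo} shows that (i) implies (ii) and the absence of branching. Theorem \ref{tcd} shows that (i) implies (iii), and (iii) implies (iv) as recalled above. We now assume that (i) fails, and prove that (ii) and (iv) fail. By Lemma \ref{local} and dilation we can work in the cone of Lemma \ref{excess}.

By Lemma \ref{radial}, a maximizer from $p\in A$ to $p'\in B$ consists of two segments meeting on $W$. Therefore
\[
\tau(p,p')=\max_{w}\big(\norm{w-p}+\norm{p'-w}\big),
\]
where $w$ ranges over the convex set of points of $W$ with $p\ll w\ll p'$. The function being maximized is concave. Fix $p$ and $p'$, and translate so that the maximum is attained at $o$. This means that
\[
\frac{\ip{p}{w}}{\norm{p}}+\frac{\ip{p'}{w}}{\norm{p'}}=0\qquad\text{for all }w\in W.
\]
Since $p'\notin W$, there is a curve through $p'$ in $B$ along which $\norm{p'}$ and the restriction of $\ip{p'}{\cdot}$ to $W$ are constant. For every point $p''$ of this curve, $pop''$ is a maximizer. So maximizers branch at $o$. As (ii) implies \eqref{stewart}, Lemma \ref{branch} shows that (ii) fails.

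Now let $\mu_0$ be the normalized volume of a closed ball $A'\subset A$. For a maximizer from $A'$ to $p'$, the length of the second segment is bounded below by a positive constant. Otherwise, by (a) and (b), we would find in the limit $p\leq w\leq p'$ with $p\in A'$, $w\in W$, $\tau(w,p')=0$ and $\tau(p,w)=\tau(p,p')$, against Lemma \ref{timelike}.

Hence, for $t$ close to $1$, the points of parameter $t$ of all these maximizers lie in $W+\R_+p'$, a set of measure zero. For any $\ell_q$-geodesic from $\mu_0$ to $\delta_{p'}$, the measure $\mu_t$ is concentrated on these points. It is therefore not absolutely continuous, and (iv) fails.
\end{proof}

\end{document}
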